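\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\es}{\varnothing}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\lf}{\mathrm{left}}
\newcommand{\rt}{\mathrm{right}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\swapnumbers
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
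\newtheorem{claim}{Claim}[Thm]

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\title{Late Failures of the Silver Dichotomy in the Generalised Baire Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Starting from an inaccessible cardinal, we show that Silver's dichotomy on the generalised
  Baire space can hold up to any prescribed level of the Borel hierarchy and fail finitely many
  levels later, while every definable set has the perfect set property.
\end{abstract}

\section{Introduction}

Silver's theorem \cite{Sil} is the first structural fact about Borel reducibility $\le_B$:
a Borel equivalence relation on a Polish space has either countably many or perfectly many classes.
Let $\k$ be an uncountable cardinal with $\k^{<\k}=\k$. An equivalence relation on $\k^\k$
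satisfies the \emph{Silver dichotomy} if it has at most $\k$ classes or the identity
$\id_{2^\k}$ reduces to it continuously. For Borel relations the dichotomy is consistent relative
to $0^\#$ by Friedman \cite{Fri}, and it is false in $L$ by Friedman, Hyttinen and Kulikov
\cite{FHK}. Friedman and Kulikov \cite{FK} found two kinds of counterexamples in $L$ in abundance:
relations strictly below the identity, when $\k$ is inaccessible, and relations incomparable with it.
See \cite{CS} for recent counterexamples to the related $G_0$-dichotomy.

The examples of \cite{FHK,FK} all live on Kurepa-like trees, that is, on closed sets without the
perfect set property. Such sets can be removed. Schlicht \cite{Sch} showed that all definable sets
have the perfect set property after a L\'evy collapse, and Schlicht and Szir\'aki \cite{SS} obtained
stronger dichotomies in the same model. One would like to know whether a failure of the perfect set
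property is the only possible reason for a failure of the Silver dichotomy. More generally, one would
like to know whether the dichotomy for all Borel relations follows from some simple special case.

We answer both questions negatively. Our main result, Theorem~\ref{thm:Main1}, gives for every
$1\le\xi<\k^+$ a model in which
\begin{itemize}
\item every subset of $\k^\k$ definable from a $\k$-sequence of ordinals has the perfect set property,
\item the Silver dichotomy holds for all equivalence relations of class $\Pi^0_\xi$ and for all
  relations Borel reducible to them,
\item the Silver dichotomy fails for an equivalence relation of class $\Sigma^0_{2\cdot\xi+4}$.
\end{itemize}
Here $2\cdot\xi$ is the ordinal product, so $2\cdot\xi+4<\xi+\om$, and $2\cdot\xi=\xi$ for limit $\xi$.
Thus at uncountable $\k$ Silver's theorem splits into a hierarchy of principles, which becomes strictly
stronger within every block of $\om$ Borel levels. In this model the dichotomy holds below the identity,
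so the second kind of failure in \cite{FK} can occur without the first. We then show that the first
kind needs no Kurepa-like tree either: there can be a relation with $2^\k$ classes strictly below the
identity while all Borel sets have the perfect set property (Theorem~\ref{thm:Main2}). This also
separates the perfect set property for Borel sets from that for analytic sets.

The counterexample is equality modulo a Borel filter, restricted to a generic Borel set. To show that
simpler relations are unaffected, we consider the sets of coordinates on which the class of a generic
point does not depend. They form a Borel family of low complexity that includes the dual ideal, and the
filter is chosen so that every such family meets it. Several tools come from earlier work. Our forcing is
a relative of the usual forcing for adding a Kurepa tree and of L\"ucke's coding \cite{Luc}.
Reflection of Borel statements along cub sets is used in \cite{FHK2}. Lemma~\ref{lem:filter} adapts
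Kat\v{e}tov's iterated filters \cite{Kat,DSR}, Lemma~\ref{lem:types} follows an idea of Stern
\cite{Ste}, and Lemma~\ref{lem:tree} is a version of the key lemma of \cite{Sch}. Pins are taken from
the classical theory \cite{Kan,LZ}. We prove the versions that we need.

Throughout, the ground model $V$ satisfies ZFC, $\k^{<\k}=\k>\om$, and $\la>\k$ is inaccessible.
For $\k=\om_1$ the inaccessible cannot be avoided, since our models have no Kurepa trees and so
$\om_2$ is inaccessible in $L$.

\section{Preliminaries}

\subsection{Borel Sets and Forcing}

A set is \emph{small} if it has size less than $\k$. The basic open subsets of $\k^\k$ are
$N_v=\{x\mid v\subset x\}$ for $v\in\k^{<\k}$. If $|L|=\k$, then $2^L$ is topologised by small partial
functions, which makes it homeomorphic to $2^\k$, and we identify it with the power set of $L$.
A set $A\subset\k^\k$ has the \emph{perfect set property} if $|A|\le\k$ or there is a continuous
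injection $2^\k\to A$.

A \emph{$\Pi^0_0$ code} is a basic open set; in a product space it is a product of basic open sets.
For $0<\a<\k^+$, a \emph{$\Pi^0_\a$ code} is a sequence of at most $\k$ codes $B_i$, each $\Pi^0_\b$ for
some $\b<\a$. It stands for the complement of $\bigcup_i B_i$. This gives the usual Borel hierarchy, in
which the $\Pi^0_1$ sets are the closed sets and the $\Sigma^0_\a$ sets are the complements of the
$\Pi^0_\a$ sets. A Borel function is coded by codes for the preimages of the basic open sets.

By an \emph{outer model} we mean a forcing extension of $V$ with no new small sequences of ordinals.
We identify a code with the set it defines in the outer model at hand; membership in this set is
absolute. If $B$ is the code $(B_i)_i$ and $\s$ is a name, then
\begin{equation}\label{eq:rec}
  q\Vdash\s\in B\iff\text{no }q'\le q\text{ forces }\s\in B_i\text{ for any }i.
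\end{equation}
So the forcing relation for Borel statements is absolute as well.

\begin{Def}
  An equivalence relation $F$ on $\k^\k$ is \emph{potentially $\Pi^0_\xi$} if
  $$F=\{(x,y)\mid (f(x),f(y))\in B\}$$
  for a Borel function $f\colon\k^\k\to\k^\k$ and a $\Pi^0_\xi$ set $B$. It is \emph{thin on}
  $A\subset\k^\k$ if there is no continuous map $2^\k\to A$ that sends distinct points to
  $F$-inequivalent points.
\end{Def}

We call a forcing \emph{$\k$-closed} if it has a dense subset in which every small decreasing sequence
has a lower bound. Let $\CC=\k^{<\k}$ be Cohen forcing, and write $\simeq$ for forcing equivalence.
We use the following standard facts; see \cite{Cum}.
\begin{itemize}
\item An atomless $\k$-closed forcing of size $\k$ is equivalent to $\CC$.
\item (Absorption.) If $Q$ is $\k$-closed, $|Q|<\la$ and $\g<\la$, then
  $Q\times\Col(\k,[\g,\la))\simeq\Col(\k,{<}\la)$.
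\item An order preserving map $\pi\colon Q\to Q'$ with $\pi(1)=1$ is a \emph{projection} if for all
  $q'\le\pi(q)$ there is $r\le q$ with $\pi(r)\le q'$. Forcing with $Q$ then amounts to adding a
  $Q'$-generic $H'$ and forcing with the quotient $\{q\mid\pi(q)\in H'\}$.
\end{itemize}

\begin{Def}
  Let $\s$ be a $Q$-name for an element of $\k^\k$ and $q\in Q$. Define the \emph{types} of $q$ by
  $\tp_0(q,\s)=\{v\in\k^{<\k}\mid q\Vdash v\subset\s\}$ and, for $\a>0$,
  $$\tp_\a(q,\s)=\{(\b,\tp_\b(r,\s))\mid \b<\a,\ r\le q\}.$$
\end{Def}

\begin{Lemma}\label{lem:types}
  For $\a<\k^+$ there are fewer than $\la$ possible values of $\tp_\a$. Suppose that
  $\tp_\a(q,\s)=\tp_\a(q',\s')$, where the conditions may come from different forcings, and that $B$ is
  a $\Pi^0_\a$ code. Then for every condition $r$ and name $\rho$ of a third forcing we have, in the
  respective products,
  $$(q,r)\Vdash(\s,\rho)\in B\iff(q',r)\Vdash(\s',\rho)\in B.$$
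\end{Lemma}
\begin{proof}
  The first statement follows by induction from the inaccessibility of $\la$. The second is clear for
  $\a=0$. Let $\a>0$ and suppose that the left side fails. By \eqref{eq:rec}, some
  $(q_1,r_1)\le(q,r)$ forces $(\s,\rho)\in B_i$, where $B_i$ is a $\Pi^0_\b$ code and $\b<\a$. Choose
  $q_1'\le q'$ with $\tp_\b(q_1',\s')=\tp_\b(q_1,\s)$. By induction $(q_1',r_1)$ forces
  $(\s',\rho)\in B_i$, so the right side fails. The converse is symmetric.
\end{proof}

\subsection{Reflecting Filters}

\begin{Def}\label{def:refl}
  Let $L$ be a set of size $\k$, written as the union of a continuous increasing sequence
  $(L_\d)_{\d<\k}$ of small sets. A \emph{reflecting filter} consists of a Borel code $\F$ for a subset
  of $2^L$ and filters $\F_\d$ on $L_\d$, for limit $\d<\k$, such that in every outer model
  \begin{enumerate}
  \item $\F$ is a filter on $L$, and it contains no set that is Cohen generic over $V$,
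  \item for each $Y\subset L$ there are cub many $\d$ with $Y\in\F\iff Y\cap L_\d\in\F_\d$.
  \end{enumerate}
\end{Def}

\begin{Lemma}\label{lem:filter}
  Let $1\le\xi<\k^+$. There is a reflecting filter $\F$ of class $\Sigma^0_{2\cdot\xi+4}$ such that, in
  every outer model, each $\Sigma^0_{\xi+1}$ set which includes the dual ideal of $\F$ meets $\F$.
\end{Lemma}
\begin{proof}
  Let $J=[\k]^{<\om}$. Say that \emph{almost all} $j\in J$ have a property if there is $j_0\in J$ such
  that all $j\supset j_0$ have it. The \emph{simple} filter consists of the subsets of $J$ that contain
  almost all $j$; it is $\Sigma^0_2$. The \emph{sum} of filters $\F^j$ on $L^j$, $j\in J$, is the filter
  $\F$ on $\{(j,l)\mid l\in L^j\}$ given by
  $$Y\in\F\iff\{l\mid(j,l)\in Y\}\in\F^j\text{ for almost all }j.$$
  Consider the filters obtained from the simple one by iterating sums. Define their $L_\d$ and $\F_\d$
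  by the same recursion, with $[\d]^{<\om}$ in place of $J$.

  These filters are reflecting. A Cohen generic subset of $J$ omits a superset of each $j_0$, and the
  sections of a generic set are generic. This gives (1) by induction. For any $J'\subset J$ there are cub
  many $\d$ such that $J'$ contains almost all $j\in J$ if and only if it contains almost all
  $j\in[\d]^{<\om}$. This gives (2) by induction, using a diagonal intersection for sums.

  Call a subset of $2^\k$ \emph{local} if membership of $x$ in it depends only on $x\rest\g$, for some
  fixed $\g<\k$. Say that a filter $\F$ on $L$ \emph{decides} a Borel set $U\subset2^\k$ if there are
  local sets $U_l$, $l\in L$, such that in every outer model the set
  $$D_x=\{l\in L\mid x\in U_l\}$$
  is in $\F$ when $x\in U$, and in the dual ideal when $x\notin U$. The map $x\mapsto D_x$ is continuous.
  If $\F$ decides $U$, then it decides the complement of $U$.

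  We claim that each $\Pi^0_\a$ set is decided by one of our filters of class $\Sigma^0_{2\cdot\a+2}$.
  In this induction we count all local sets as $\Pi^0_0$, so that every class $\Pi^0_\b$ is closed under
  finite unions by the usual operation on codes. A local set is decided by the simple filter. Suppose that
  $U$ is the complement of $\bigcup_{i<\k}B_i$, where each $B_i$ has class below $\a$. For $j\in J$ let
  $U^j$ be the complement of $\bigcup_{i\in j}B_i$. By induction $U^j$ is decided by a filter $\F^j$ of
  class $\Sigma^0_{2\cdot\a}$. If $x\in U$, then $x\in U^j$ for all $j$. If $x\notin U$, then
  $x\notin U^j$ for almost all $j$. So the sum of the $\F^j$ decides $U$, and it is
  $\Sigma^0_{2\cdot\a+2}$.

  The usual construction of a universal $\Pi^0_{\xi+1}$ set gives a code that is universal in every outer
  model. Diagonalising, we get a $\Sigma^0_{\xi+1}$ set $U\subset 2^\k$ that is not $\Pi^0_{\xi+1}$ in any
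  outer model. Let $\F$ be one of our filters of class $\Sigma^0_{2\cdot\xi+4}$ that decides $U$. If a
  $\Sigma^0_{\xi+1}$ set $\J$ included the dual ideal and were disjoint from $\F$, then
  $U=\{x\mid D_x\notin\J\}$ would be $\Pi^0_{\xi+1}$.
\end{proof}

\section{A Model with a Thin Borel Relation}\label{sec:model}

In this section $\F$ is an arbitrary reflecting filter on a set $L$. For $z,z'\in2^L$ write $z\approx z'$
if they agree on a set in $\F$. Define $\approx_\d$ on $2^{L_\d}$ from $\F_\d$ in the same way. These are
equivalence relations.

\subsection{The Forcing}

\begin{Def}
  Let $\SSS$ be the set of sequences $(S_\d)_{\d<\g}$, where $\g<\k$ and each $S_\d$ is a small subset of
  $2^{L_\d}$, ordered by end-extension. It adds a sequence $(S_\d)_{\d<\k}$. Let $V_1$ be the resulting
  model. For limit $\d$, call $s\in2^{L_\d}$ \emph{good} if $s\approx_\d s'$ for some $s'\in S_\d$.

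  For a set $a$, the forcing $R_a$ consists of the pairs $r=(p,d)$ such that
  \begin{itemize}
  \item $p$ is a small partial function from $a\times L$ to $2$, with sections $p_\b$ for $\b\in a$,
  \item $d$ is a small subset of $a\times\k$ whose sections $d_\b$ are closed in $\k$,
  \item if $\d\in d_\b$ is a limit ordinal, then $L_\d\subset\dom p_\b$ and $p_\b\rest L_\d$ is good.
  \end{itemize}
  A stronger condition extends $p$ and end-extends each $d_\b$. We write $p^r$ for the first component
  of $r$. In $V_1$ let
  $$\PP=\Col(\k,{<}\la)\times R_\la\qquad\text{and}\qquad\PP_\g=\Col(\k,{<}\g)\times R_\g\quad(\g<\la).$$
  Let $V^*$ be a $\PP$-generic extension of $V_1$. For a $\PP$-generic $G$, we write $G\rest\g$ for its
  restriction to $\PP_\g$.
\end{Def}

A generic filter for $R_a$ gives a function $z\colon a\times L\to2$, which we call its \emph{Cohen part}.
It also gives cub sets $C_\b$, $\b\in a$, such that $z_\b\rest L_\d$ is good for each limit $\d\in C_\b$.
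For $Y\subset L$, the map $r\mapsto p^r\rest(a\times Y)$ is a projection to the Cohen forcing of small
partial functions on $a\times Y$. The quotient over a generic $u\colon a\times Y\to 2$ is$$R_a[u]=\{r\in R_a\mid p^r\rest(a\times Y)\subset u\}.$$

\begin{Lemma}\label{lem:flat}
  The forcing $\SSS*\PP$ is $\k$-closed and $\la$-cc. In $V^*$ we have $2^\k=\k^+=\la$.
\end{Lemma}
\begin{proof}
  Call a condition \emph{flat of height $\g$ with support $b$} if it has the form
  $((S_\d)_{\d\le\g},k,(p,d))$, where $k\in\Col(\k,{<}\la)$, $\dom p=b\times L_\g$, $\max d_\b=\g$ for
  $\b\in b$, and $d_\b=\es$ for $\b\notin b$. Flat conditions are dense, because $\SSS$ is $\k$-closed
  and a large successor ordinal can always be added to $d_\b$.

  Consider a small decreasing sequence of flat conditions. If the heights are eventually constant, the
  coordinatewise union is a flat lower bound. Otherwise let $\d$ be the supremum of the heights and $b$ the
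  union of the supports. Take the coordinatewise union, put $S_\d=\{p_\b\mid\b\in b\}$, and add $\d$ to
  $d_\b$ for each $\b\in b$. The result is flat, and we call it the \emph{canonical} lower bound. The
  remaining statements follow from the $\Delta$-system lemma as for the L\'evy collapse.
\end{proof}

Let $z_\b$ and $C_\b$, $\b<\la$, be the objects added by $R_\la$. In $V^*$ put
$$X=\{(z,C)\mid z\in2^L,\ C\subset\k\text{ is cub, and }z\rest L_\d\text{ is good for each limit }\d\in C\}.$$
Identifying $2^L\times2^\k$ with a closed subset of $\k^\k$, we regard $X$ as a $\Pi^0_2$ subset of
$\k^\k$. Let $E$ be the equivalence relation on $\k^\k$ in which the complement of $X$ is one class, and
$(z,C),(z',C')\in X$ are equivalent if and only if $z\approx z'$.

\begin{Lemma}\label{lem:failure}
  The following hold in $V^*$.
  \begin{enumerate}
  \item The points $(z_\b,C_\b)$ are in $X$ and are pairwise $E$-inequivalent.
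  \item If $(z,C)\in X$, then $z\approx z_\b$ for some $\b<\la$.
  \item If $h\colon2^\k\to2^L$ is Borel and each of its values is $\approx$-equivalent to some $z_\b$,
    then $h(x)\approx h(x')$ for some $x\ne x'$.
  \end{enumerate}
  Consequently $E$ has $2^\k$ classes and $\id_{2^\k}\not\le_B E$.
\end{Lemma}
\begin{proof}
  (1) For $\b\ne\b'$, the set on which $z_\b$ and $z_{\b'}$ agree is Cohen generic over $V$. So it is not
  in $\F$.

  (2) Suppose that $q_0$ is flat and forces that $(\dot z,\dot C)\in X$ and that
  $\dot z\not\approx\dot z_\b$ for all $\b$. By reflection there are names $\dot C^\b$ for cub sets of
  limit ordinals $\d$ such that $\dot z\rest L_\d\not\approx_\d\dot z_\b\rest L_\d$. Choose flat conditions
  $q_0\ge q_1\ge\cdots$ with heights $\g_n$ and supports $b_n$, such that $q_{n+1}$ decides
  $\dot z\rest L_{\g_n}$ and forces that $\dot C$ and all $\dot C^\b$, $\b\in b_n$, meet the interval
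  $(\g_n,\g_{n+1})$. Let $q$ be the canonical lower bound, with height $\d$ and support $b$. It forces that
  $\d\in\dot C^\b$ for all $\b\in b$ and that $S_\d=\{\dot z_\b\rest L_\d\mid\b\in b\}$. So it forces that
  $\dot z\rest L_\d$ is not good. But it also forces $\d\in\dot C$, a contradiction.

  (3) By the chain condition, a code for $h$ is added by some $\PP_\g$. Absorbing a Cohen subset of $\k$
  into $\Col(\k,[\g,\la))$, write $V^*=M[x]$, where $M$ contains this code and all the $z_\b$, and
  $x\in2^\k$ is Cohen generic over $M$. Some $x\rest\a$ forces over $M$ that $h(\dot x)\approx z_\b$, for a
  particular $\b$. Let $x'$ differ from $x$ in exactly one place, above $\a$. Then $x'$ is generic too, so
  $h(x')\approx z_\b\approx h(x)$.

  A Borel reduction of $\id_{2^\k}$ to $E$ would send all but at most one point into $X$. Restricting it to
  a basic open set that avoids this point and taking first coordinates, we contradict (2) and (3).
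\end{proof}

\subsection{Grounds}

All models between $V_1$ and $V^*$ have the same small sequences of ordinals. So they agree on $\PP$, on
$R_a$ and on $\CC$.

\begin{Def}
  A \emph{ground} is a model $M\subset V^*$ such that $M$ is a generic extension of $V_1$ by a forcing of
  size less than $\la$, and $V^*$ is a $\PP$-generic extension of $M$. A forcing in $M$ is
  \emph{absorbable} if it has size less than $\la$ in $M$ and is the product of a $\k$-closed forcing and
  some $R_a$. Either factor may be trivial.
\end{Def}

\begin{Lemma}\label{lem:ground}
  Let $M$ be a ground, say $V^*=M[G]$.
  \begin{enumerate}
  \item Each $M[G\rest\g]$, $\g<\la$, is a ground, and each $\k$-sequence of ordinals belongs to one of
    them.
  \item If $Q\in M$ is absorbable and $q\in Q$, then there is a $Q$-generic $H\ni q$ over $M$ such that
    $M[H]$ is a ground.
  \item For $x\in M$, the statement $\varphi(x)$ holds in $V^*$ if and only if the trivial condition of
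    $\PP$ forces it over $M$.
  \item Suppose that $M'$ is a generic extension of $V_1$ by a forcing of size less than $\la$, and that $M$
    is an extension of $M'$ by a $\k$-closed forcing of size less than $\la$. Then $M'$ is a ground.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  The cardinal $\la$ is inaccessible in $M$, so $\PP$ is $\la$-cc there. Moreover $R_a$ depends only on
  $|a|$ up to isomorphism. Together with absorption this gives (1), (4), and (2) for $\k$-closed $Q$. For
  $Q=R_a$, divide $\la$ into $\la$ copies of $a$ in $M$. By density, the part of $G$ on one of the copies
  contains the copy of $q$, and the remaining coordinates again carry $R_\la$. For a product, treat one
  factor after the other. Any two conditions of $R_\la$ can be made compatible by permuting $\la$. So
  $\PP$ is weakly homogeneous, which gives (3).
\end{proof}

The forcing $R_a$ adds new $E$-classes. The next lemma says that adding further members of these classes
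takes only $\k$-closed forcing.

\begin{Lemma}\label{lem:closed}
  Let $V_1\subset M\subset V^*$ be a model of ZFC. Suppose that $M$ contains a filter $H$ on $R_a$ that is
  generic over an inner model including $V_1$, with Cohen part $z$. In $M$, let $Y\subset Y'\subset L$ with
  $Y\in\F$, and let $u\colon a\times Y'\to2$ agree with $z$ on $a\times Y$. Then $R_a[u]$ is $\k$-closed
  in $M$.
\end{Lemma}
\begin{proof}
  Let $C_\b$, $\b\in a$, be the cub sets given by $H$. Let $C$ be a cub set of limit ordinals $\d$ with
  $Y\cap L_\d\in\F_\d$. If $\d\in C\cap C_\b$, then each $s\in2^{L_\d}$ compatible with $u_\b$ satisfies
  $s\approx_\d z_\b\rest L_\d$, so it is good. It follows that those $(p,d)\in R_a[u]$ for which
  $\max d_\b\in C\cap C_\b$ whenever $d_\b\ne\es$ form a dense set. It also follows that a small decreasing
  sequence of them has a lower bound of the same kind: take the union and add the supremum to each nonempty
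  $d_\b$.
\end{proof}

\begin{Lemma}\label{lem:tree}
  Let $M$ be a ground. In $V^*$ there is a continuous $e\colon2^\k\to\k^\k$ such that $(e(x),e(y))$ is
  $\CC\times\CC$-generic over $M$ for all $x\ne y$, and $M[e(x)]$ is a ground for all $x$.
\end{Lemma}
\begin{proof}
  Let $T$ be the forcing of small partial functions from $2^{<\k}$ to $\CC\setminus\{\es\}$. By absorption,
  $V^*=M[G][\ell]$, where $G$ is $\PP$-generic over $M$ and $\ell\colon2^{<\k}\to\CC\setminus\{\es\}$ is
  $T$-generic over $M'=M[G]$. Let $e(x)$ be the concatenation of the sequences $\ell(x\rest\a)$, $\a<\k$.
  The map $e$ is continuous.

  Fix a $T$-name $\dot x\in M'$ for an element $x$ of $2^\k$. Call $t\in T$ \emph{ready} if there are
  $\d<\k$ and $s\in2^\d$ such that $\dom t\subset2^{<\d}$, $t$ forces $s\subset\dot x$, and
  $s\rest\a\in\dom t$ for all $\a<\d$. Let $\pi(t)$ be the concatenation of the $t(s\rest\a)$, $\a<\d$.
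  A closure argument of length $\om$ shows that ready conditions are dense. The union of a small decreasing
  sequence of ready conditions is ready, and $\pi$ commutes with such unions.

  If $t$ is ready, then $s\notin\dom t$. So for any $v\supsetneq\pi(t)$ we may choose the value at $s$ to be
  the rest of $v$, and then extend to a ready $t'$. This gives $\pi(t')\supset v$. Hence $\pi$ is a
  projection from the ready conditions to $\CC$, and $e(x)$ is generic over $M'$. The quotient
  $\{t\mid\pi(t)\subset e(x)\}$ is $\k$-closed and has size $\k$. Therefore $V^*$ is either $M'[e(x)]$ or a
  $\CC$-generic extension of it. So $V^*$ is an extension of $M[e(x)]$ by $\PP$ or by
  $\PP\times\CC\simeq\PP$, and $M[e(x)]$ is a ground.

  Given names for two distinct points, densely many $t$ are ready for both, with distinct nodes $s$ and
  $s'$. The values at $s$ and $s'$ can then be chosen so as to meet any given dense subset of
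  $\CC\times\CC$. This proves the genericity of pairs.
\end{proof}

\subsection{Pins}\label{ssec:pins}

In $V^*$, fix a set $A\subset\k^\k$ and an equivalence relation $F=\{(x,y)\mid(f(x),f(y))\in B\}$, where
$f$ and $B$ are Borel. Fix also a ground $W$ that contains codes for $f$ and $B$.

Let $M\supset W$ be a ground, $Q\in M$ an absorbable forcing and $\tau\in M$ a $Q$-name for an element of
$\k^\k$. If $H\in V^*$ is generic over $M$, then $f(\tau^H)$ is computed in $M[H]$ from the code for $f$.
Every condition belongs to such an $H$, so there is a name $\s\in M$ for $f(\tau)$.

\begin{Def}
  A condition $q\in Q$ is a \emph{pin} for $\tau$ if $(q,q)$ forces in $Q\times Q$ that
  $(\s_\lf,\s_\rt)\in B$. We say that $\tau$ is an \emph{$A$-name below $q$} if $\tau^H\in A$ whenever
  $H\ni q$ is $Q$-generic over $M$ and $M[H]$ is a ground.
\end{Def}

The forcing $Q\times Q$ is absorbable. So $q$ is a pin if and only if $\tau^H\mathrel F\tau^{H'}$ for all
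mutually generic $H,H'\ni q$ such that $M[H,H']$ is a ground. This lets us use the transitivity of $F$,
which is known only in $V^*$.

\begin{Lemma}\label{lem:pin}
  Suppose that $F$ is thin on $A$, that $Q$ is $\k$-closed and that $\tau$ is an $A$-name below $q$. Then
  there is a pin $q'\le q$ for $\tau$.
\end{Lemma}
\begin{proof}
  Suppose not. We may assume that $q$ is the trivial condition. If some $(q_0,q_1)$ forced
  $(\s_\lf,\s_\rt)\in B$, then $q_0$ would be a pin. Indeed, given $H,H'\ni q_0$ as above, take $H''\ni q_1$
  generic over $M[H,H']$; then $\tau^H$ and $\tau^{H'}$ are both equivalent to $\tau^{H''}$. So any two
  mutually generic filters in $V^*$ give inequivalent values of $\tau$. Also $Q$ is atomless, since an atom
  would be a pin.

  Pass to a ground $M[K]$, where $K$ is generic for a $\k$-closed collapse of $|Q|$ to $\k$. If $H$ is
  generic over $M[K]$ and $M[K][H]$ is a ground, then $M[H]$ is a ground by Lemma~\ref{lem:ground}(4). So
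  $\tau$ is still an $A$-name. In $M[K]$ we have $Q\simeq\CC$, so we may regard $\tau$ as a $\CC$-name.
  Apply Lemma~\ref{lem:tree} to $M[K]$. The map $x\mapsto\tau^{e(x)}$ is continuous, and its values lie in
  $A$ and are pairwise inequivalent. This contradicts thinness.
\end{proof}

\section{A Failure above a Given Level}

In this section we take the filter of Lemma~\ref{lem:filter} and show that the model $V^*$ satisfies the
Silver dichotomy at the lower levels, even on definable subsets of $\k^\k$.

\begin{Thm}\label{thm:Main1}
  Suppose that $\k^{<\k}=\k>\om$, that $\la>\k$ is inaccessible and that $1\le\xi<\k^+$. There is a
  $\k$-closed $\la$-cc forcing extension in which $2^\k=\k^+=\la$ and the following hold.
  \begin{enumerate}
  \item Let $F$ be a potentially $\Pi^0_\xi$ equivalence relation on $\k^\k$, and let $A\subset\k^\k$ be
    definable from a $\k$-sequence of ordinals. Then either $A$ meets at most $\k$ classes of $F$, or there
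    is a continuous map $2^\k\to A$ that sends distinct points to $F$-inequivalent points. In particular,
    $A$ has the perfect set property.
  \item There is a $\Sigma^0_{2\cdot\xi+4}$ equivalence relation on $\k^\k$ which has $2^\k$ classes and is
    $\le_B$-incomparable with $\id_{2^\k}$.
  \end{enumerate}
\end{Thm}
\begin{proof}
  Let $\F$ be given by Lemma~\ref{lem:filter}, let $\I$ be its dual ideal, and let $V^*$ and $E$ be as in
  Section~\ref{sec:model}. The relation $E$ is $\Sigma^0_{2\cdot\xi+4}$. By Lemma~\ref{lem:failure} it has
  $2^\k$ classes and $\id_{2^\k}\not\le_B E$. If $E\le_B\id_{2^\k}$, then $E$ is potentially closed,
  contrary to (1). So it is enough to prove (1).

  Let $F$ be given by a Borel function $f$ and a $\Pi^0_\xi$ set $B$, and let
  $A=\{y\mid\varphi(y,c)\}$, where $c$ is a $\k$-sequence of ordinals. Let $W$ be a ground that contains $c$
  and codes for $f$ and $B$. Assume that $F$ is thin on $A$. We must show that $A$ meets at most $\k$
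  classes. The main step is to extend Lemma~\ref{lem:pin} to the forcings $R_a$.

  \begin{claim}\label{cl:R}
    Let $M\supset W$ be a ground in which $|a|\le\k$. If $\tau\in M$ is an $A$-name below $r_0\in R_a$,
    then there is a pin $r\le r_0$ for $\tau$.
  \end{claim}
  \begin{proof}
    Write $R=R_a$, and let $\s$ name $f(\tau)$. In $M$ we have $|R|\le\k$. For $D\subset L$ in $M$, let
    $$R^D=\{(r,r')\in R\times R\mid p^r\rest(a\times(L\setminus D))=p^{r'}\rest(a\times(L\setminus D))\}.$$
    Thus $R^L=R\times R$. Both coordinate maps $R^D\to R$ are projections. So $R^D$ adds two $R$-generic
    filters $H,H'$ whose Cohen parts $z,z'$ have the same restriction $u$ to $a\times(L\setminus D)$.
    Projecting to the common part of $p^r$ and $p^{r'}$, or to the pair $(p^r,p^{r'})$, we see that each of
    the following is equivalent to the $R^D$-genericity of such a pair $(H,H')$ over $M$.
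    \begin{enumerate}
    \item[(a)] The function $u$ is Cohen generic over $M$, and $(H,H')$ is $R[u]\times R[u]$-generic over
      $M[u]$.
    \item[(b)] The functions $u$, $z\rest(a\times D)$ and $z'\rest(a\times D)$ are mutually Cohen generic
      over $M$, and $(H,H')$ is $R[z]\times R[z']$-generic over $M[z,z']$.
    \end{enumerate}
    For a Borel code $B'$ and $r,r'\in R$, define in $M$
    $$Y(B',r,r')=\{D\subset L\mid(r,r')\in R^D\text{ and }(r,r')\Vdash_{R^D}(\s_\lf,\s_\rt)\in B'\}.$$
    Put $\J_r=Y(B,r,r)$. Note that $r'\le r$ implies $\J_r\subset\J_{r'}$. We prove three facts about these
    sets.

    \medskip\noindent
    \emph{(i) Each $\J_r$ is $\Pi^0_\xi$.}
    We have $(r,r')\in R^D$ if and only if $D$ includes a certain small set, namely the set of those
    $l\in L$ such that $p^r$ and $p^{r'}$ differ on $a\times\{l\}$. This defines a basic clopen set
    $O(r,r')\subset2^L$. Suppose that $B'=N_v\times N_{v'}$. Since the coordinate maps are projections,
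    $Y(B',r,r')$ equals $O(r,r')$ if $r\Vdash_R v\subset\s$ and $r'\Vdash_R v'\subset\s$, and it is empty
    otherwise. If $B'=(B_i)_i$, then \eqref{eq:rec} gives
    $$Y(B',r,r')=O(r,r')\setminus\bigcup\{Y(B_i,s,s')\mid s\le r,\ s'\le r',\ i\text{ arbitrary}\}.$$
    The union has at most $\k$ terms. By induction, $Y(B',r,r')$ is $\Pi^0_\a$ whenever $B'$ is a
    $\Pi^0_\a$ code and $\a\ge1$.

    \medskip\noindent
    \emph{(ii) If $D\in\I\cap M$ and $r_1\le r_0$, then $D\in\J_r$ for some $r\le r_1$.}
    Choose an $R$-generic $H\ni r_1$ such that $M[H]$ is a ground. Let $u$ be the restriction of its Cohen
    part to $a\times(L\setminus D)$. By Lemma~\ref{lem:closed}, $R[u]$ is $\k$-closed in $M[H]$. An
    $R[u]$-generic filter over $M[H]$ is $R$-generic over $M$, so we may regard $\tau$ and $\s$ as
    $R[u]$-names.

    We check that $\tau$ is an $A$-name below $r_1$ for $R[u]$ over $M[H]$. Let $H'\ni r_1$ be such a
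    generic filter, and suppose that $M[H][H']$ is a ground. By the product lemma over $M[u]$, the filter
    $H$ is $R[u]$-generic over $M[H']$. By Lemma~\ref{lem:closed}, $R[u]$ is $\k$-closed in $M[H']$. So
    $M[H']$ is a ground by Lemma~\ref{lem:ground}(4), and hence $\tau^{H'}\in A$.

    Lemma~\ref{lem:pin} now gives $r_2\le r_1$ in $R[u]$ such that $(r_2,r_2)$ forces
    $(\s_\lf,\s_\rt)\in B$ in $R[u]\times R[u]$. By absoluteness this holds in $M[u]$, so some Cohen
    condition $w\subset u$ forces it over $M$. Let $r$ be obtained by adding $w$ to $p^{r_2}$. By (a),
    $D\in\J_r$.

    \medskip\noindent
    \emph{(iii) If $D\in\F\cap M$ and both $D$ and $L\setminus D$ are in $\J_r$, then $r$ is a pin.}
    Let $H,H'\ni r$ be mutually generic, with Cohen parts $z$ and $z'$, and suppose that $M[H,H']$ is a
    ground. Let $z''$ agree with $z'$ on $a\times D$ and with $z$ on $a\times(L\setminus D)$. Then
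    $r\in R[z'']$. Since $D\in\F$, Lemma~\ref{lem:closed} shows that $R[z'']$ is $\k$-closed in $M[H,H']$.
    So $V^*$ contains a filter $H''\ni r$ that is generic for it over $M[H,H']$.

    The triple $(H,H',H'')$ is generic for $R[z]\times R[z']\times R[z'']$ over $M[z,z']$. By (b), the pair
    $(H,H'')$ is $R^D$-generic and the pair $(H'',H')$ is $R^{L\setminus D}$-generic over $M$. Hence
    $\tau^H\mathrel F\tau^{H''}\mathrel F\tau^{H'}$, as required.

    \medskip
    Now work in $M$ and let $\J=\bigcup_{r\le r_0}\J_r$. By (i) this set is $\Sigma^0_{\xi+1}$, and by (ii)
    it includes $\I$. By the choice of $\F$ there are $r_1\le r_0$ and $D\in\F\cap\J_{r_1}$. By (ii) there
    is $r\le r_1$ with $L\setminus D\in\J_r$. Then $r$ is a pin by (iii).
  \end{proof}

  \begin{claim}\label{cl:P}
    Let $\g<\la$ be a successor ordinal above $\k$. If $\tau\in W$ is an $A$-name below
    $(k_0,r_0)\in\PP_\g$, then there is a pin below $(k_0,r_0)$ for $\tau$.
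  \end{claim}
  \begin{proof}
    Write $\tau(K,H)$ for the value of $\tau$, where $K$ is generic for $\Col(\k,{<}\g)$ and $H$ for
    $R_\g$. Choose $K\ni k_0$ such that $W[K]$ is a ground. In $W[K]$ we have $|\g|=\k$, and
    $\tau(K,\cdot)$ is an $A$-name below $r_0$. By Claim~\ref{cl:R} it has a pin $r_1\le r_0$. Let
    $k_1\le k_0$ force this over $W$.

    Next choose $H\ni r_1$ such that $W[H]$ is a ground. Over $W[H]$, $\tau(\cdot,H)$ is an $A$-name below
    $k_1$. By Lemma~\ref{lem:pin} it has a pin $k_2\le k_1$. Let $r_2\le r_1$ force this over $W$.

    If $(K,H)$ and $(K',H')$ are any mutually generic filters in $V^*$ that contain $(k_2,r_2)$, then
    $\tau(K,H)\mathrel F\tau(K,H')\mathrel F\tau(K',H')$. So $(k_2,r_2)$ is a pin.
  \end{proof}

  To prove the Theorem, write $V^*=W[G]$ and let $y\in A$. For some successor ordinal $\g$ between $\k$ and
  $\la$ and some $\PP_\g$-name $\tau\in W$, we have $y=\tau^{G\rest\g}$. By Lemma~\ref{lem:ground}(3), some
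  $q_0\in G\rest\g$ forces that the trivial condition of $\PP$ forces $\varphi(\tau,c)$. By the same lemma,
  $\tau$ is an $A$-name below $q_0$. By Claim~\ref{cl:P}, the pins are dense below $q_0$, so $G\rest\g$
  contains a pin $q$. Assign to $y$ the type $\tp_\xi(q,\s)$ computed in $W$, where $\s$ names $f(\tau)$.

  Suppose that $y'\in A$, with data $\g',\tau',\s',q'$, is assigned the same type. Since $(q,q)$ forces
  $(\s_\lf,\s_\rt)\in B$, Lemma~\ref{lem:types} shows that $(q',q)$ forces $(\s',\s)\in B$ in
  $\PP_{\g'}\times\PP_\g$. In $V^*$ choose $H\ni q$ that is $\PP_\g$-generic over the ground
  $W[G\rest\max\{\g,\g'\}]$. Then $y\mathrel F\tau^H$ and $y'\mathrel F\tau^H$, so $y\mathrel F y'$.

  There are fewer than $\la$ types in $W$, and hence at most $\k$ in $V^*$. So $A$ meets at most $\k$
  classes of $F$. Taking $F$ to be equality, we obtain the perfect set property.
\end{proof}

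\begin{Remark}
  The first level at which the dichotomy fails in this model lies between $\Pi^0_\xi$ and
  $\Sigma^0_{2\cdot\xi+4}$. We have not determined it exactly, and we do not know whether every single step
  of the Borel hierarchy gives a strictly stronger form of the dichotomy.
\end{Remark}

\section{A Failure below the Identity}

In the model of Theorem~\ref{thm:Main1}, every relation below the identity satisfies the dichotomy.
With the trivial filter, the same forcing gives a counterexample of this kind, and it still leaves no
closed set without the perfect set property.

\begin{Thm}\label{thm:Main2}
  Suppose that $\k^{<\k}=\k>\om$ and that $\la>\k$ is inaccessible. There is a $\k$-closed $\la$-cc forcing
  extension in which $2^\k=\k^+=\la$ and the following hold.
  \begin{enumerate}
  \item Every Borel subset of $\k^\k$ has the perfect set property.
  \item Some analytic subset of $2^\k$ does not have the perfect set property.
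  \item Some Borel equivalence relation with $2^\k$ classes is strictly below $\id_{2^\k}$ with respect to
    $\le_B$.
  \end{enumerate}
\end{Thm}
\begin{proof}
  Let $L=\k$, $L_\d=\d$, $\F=\{\k\}$ and $\F_\d=\{\d\}$. This is a reflecting filter for which $\approx$ is
  equality. Let $V^*$, $X$ and $E$ be as in Section~\ref{sec:model}. By Lemma~\ref{lem:failure}, the
  projection of $X$ to the first coordinate is $\{z_\b\mid\b<\la\}$, and there is no continuous injection of
  $2^\k$ into this set. This proves (2). Send $(z,C)\in X$ to $\langle0\rangle^\frown z$, and all other
  points to the constant sequence $1$. This is a Borel reduction of $E$ to $\id_{2^\k}$, so (3) follows from
  Lemma~\ref{lem:failure} as well.

  For (1), let $A$ be a Borel set into which $2^\k$ does not inject continuously, and let $W$ be a ground
  that contains a code for it. We apply Section~\ref{ssec:pins} with $F$ equal to the identity, which is
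  thin on $A$. A pin for a name then decides all of its values. Since membership in $A$ is absolute, a name
  is an $A$-name below any condition that forces it into $A$. It is enough to show that $A\subset W$,
  because $W\cap\k^\k$ has size $\k$ in $V^*$.

  Let $y\in A$. Then $y$ belongs to a ground $W[K,H]$, where $(K,H)$ is generic for some $\PP_\g$. Let $z$
  be the Cohen part of $H$, so that $H$ is $R_\g[z]$-generic over $W[K,z]$. Write $y=\tau^H$ for an
  $R_\g[z]$-name $\tau\in W[K,z]$, and let $r\in H$ force $\tau\in A$. By Lemma~\ref{lem:closed},
  $R_\g[z]$ is $\k$-closed in $W[K,H]$. By Lemma~\ref{lem:pin}, applied over this ground, the conditions
  that decide all values of $\tau$ are dense below $r$. The set of these conditions belongs to $W[K,z]$,
  so $H$ meets it. Hence $y\in W[K,z]$.

  Finally, $W[K,z]$ is an extension of $W$ by a $\k$-closed forcing of size less than $\la$. Take a name for
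  $y$ in this forcing and a condition of the generic filter that forces it into $A$. By
  Lemma~\ref{lem:pin}, applied over $W$, the conditions that decide all values of the name are dense below
  this condition. Hence $y\in W$.
\end{proof}

\end{document}
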